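\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\OCA}{\mathsf{OCA}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\id}[1]{\langle #1\rangle}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\dom}{dom}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\begin{document}

\title{Non-Hausdorff gaps and towers under the Open Coloring Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

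\begin{abstract}
We show that $\OCA$ is consistent with the existence of an $(\om_1,\om_1)$-gap neither half of which is a Hausdorff tower. This solves two problems of Borodulin-Nadzieja and Chodounsk\'y. In our model $\add(\mathcal N)=\mathfrak c$, and ideals generated by $\om_1$-towers realize $2^{\om_1}$ pairwise incomparable Tukey types. On the other hand, $\OCA$ together with $\mathfrak p>\om_1$ implies that all $\om_1$-towers and all $(\om_1,\om_1)$-gaps are Hausdorff.
\end{abstract}

\maketitle

\section{Introduction}

For $A,B\sub\om$ write $A\sub^*B$ if all but finitely many elements of $A$ lie in $B$. In this article a tower is a strictly $\sub^*$-increasing sequence of length $\om_1$, and a gap is an $(\om_1,\om_1)$-gap. We are concerned with the following question about Todor\v{c}evi\'c's Open Coloring Axiom.

\begin{question}[{\cite[Section 8]{BC}}]\label{question}
Does $\OCA$ imply that all towers and all gaps are Hausdorff?
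\end{question}

Gaps satisfying Hausdorff's condition are special, i.e.\ they remain gaps in all extensions preserving $\om_1$. Scheepers \cite{Sch} asked about the converse, and Hirschorn \cite{Hir} found a counterexample after adding uncountably many random reals. Borodulin-Nadzieja and Chodounsk\'y \cite{BC} introduced the corresponding classes of towers. They showed that adding $\om_1$ Cohen reals produces special non-Hausdorff towers, as well as several kinds of special non-Hausdorff gaps.

The standard axioms tend to remove such examples. Under $\mathsf{MA}_{\om_1}$ all gaps and towers are Hausdorff. The P-ideal dichotomy $\mathsf{PID}$ gives the same for gaps \cite{AT}, and it gives it for towers exactly when $\mathfrak b>\om_1$ (\cite{BC}; compare \cite{RT}). Now $\OCA$ implies $\mathfrak b>\om_1$ and makes all gaps and towers special, which leads to Question~\ref{question}. It was also asked in \cite[Section 8]{BC} whether there is any model in which all towers, or all gaps, are special but not all of them are Hausdorff. Our main result settles both problems, for towers and gaps at once.

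\begin{thm}\label{main}
If $\mathsf{ZFC}$ is consistent, then so is $\mathsf{ZFC}$ together with the following statements.
\begin{enumerate}[\upshape(1)]
\item $\OCA$ holds and $\add(\mathcal N)=2^{\om}=2^{\om_1}=\om_2$.
\item There is a family of $2^{\om_1}$ gaps such that any two halves of distinct members of the family generate Tukey incomparable ideals.
\end{enumerate}
In this situation all towers and gaps are special, but no gap in the family is Hausdorff, and no half of such a gap is a Hausdorff tower.
\end{thm}

The number in (2) is the largest possible, since a tower ideal has a cofinal subset of size $\om_1$. For comparison, it is shown in \cite{BC} that tower ideals have a single Tukey type under $\mathsf{MA}_{\om_1}$, and many types under $\mathsf{CH}+2^{\om_1}>\om_2$.

Theorem~\ref{main} has a positive counterpart. In Section~\ref{two-sided} we show that under $\OCA$ every gap has a subgap which is oriented in both directions, so the asymmetric examples of \cite{BC} disappear. We deduce that the answer to Question~\ref{question} becomes positive if $\mathfrak p>\om_1$. (This hypothesis does not follow from $\OCA$, by a theorem of Farah \cite{Far}.) By Theorem~\ref{main}, the cardinal $\mathfrak p$ cannot be replaced here by any cardinal from Cicho\'n's diagram.

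The proof of Theorem~\ref{main} occupies Sections~\ref{symmetric}--\ref{model}. We start with a generic gap $(L_\alpha,R_\alpha)_{\alpha<\om_1}$. It has a reflection property: for uncountable $S\sub\om_1$ and a typical $\delta$, the set $\om\setminus R_\delta$, enlarged by a finite set, contains many $L_\alpha$ with $\alpha\in S\cap\delta$. It also has an automorphism which turns $\om\setminus R_\delta$ into $L_\delta$ and does not affect $S\cap\delta$. Together these properties rule out Hausdorff's condition for $(L_\alpha)_{\alpha\in S}$. We then force $\OCA$ while keeping both the reflection and the automorphisms.

Our posets are modifications of the one Todor\v{c}evi\'c used to force $\OCA$ (\cite{Tod}, see also \cite{Vel}). The idea of spacing out the points of that poset, so that a property holding on a club survives, is due to Moore \cite{Moo}; see also the recent work of Notaro \cite{Not}. Supports and automorphisms are handled as in the theory of symmetric extensions.

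\section{Preliminaries on gaps and towers}\label{prelim}

We use the terminology of \cite{BC}. A \emph{pre-gap} is a sequence $(L_\alpha,R_\alpha)_{\alpha<\om_1}$ whose \emph{halves} $(L_\alpha)_{\alpha<\om_1}$ and $(R_\alpha)_{\alpha<\om_1}$ are towers, with $L_\alpha\cap R_\alpha=\emptyset$ for all $\alpha$. It is a \emph{gap} if no set $C$ satisfies $L_\alpha\sub^*C$ and $|C\cap R_\alpha|<\om$ for all $\alpha$. Subgaps and subtowers are obtained by restricting to an uncountable set of indices.

\begin{defi}
A gap is \emph{Hausdorff} if it has a subgap, indexed by some $X\sub\om_1$, such that
\[ \{\alpha\in X\cap\beta\colon L_\alpha\cap R_\beta\sub n\}\text{ is finite for all }\beta\in X,\ n<\om. \tag{H}\]
It is \emph{special} if on some subgap $(L_\alpha\cap R_\beta)\cup(L_\beta\cap R_\alpha)\neq\emptyset$ for all $\alpha\ne\beta$. We call a gap \emph{two-sided} if $L_\alpha\cap R_\beta\neq\emptyset$ for all $\alpha\neq\beta$.

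A tower $(T_\alpha)_{\alpha<\om_1}$ is \emph{Hausdorff} if some subtower satisfies (H) with $T_\alpha\setminus T_\beta$ in place of $L_\alpha\cap R_\beta$. It is \emph{special} if some subtower is a $\sub$-antichain.
\end{defi}

For a tower $\mathcal T$ let $\id{\mathcal T}$ be the ideal generated by $\mathcal T$ and the finite sets, ordered by $\sub$. A map between directed sets is \emph{Tukey} if preimages of bounded sets are bounded. We write $D\le_T D'$ if there is a Tukey map from $D$ to $D'$.

A \emph{graph} is a symmetric irreflexive relation. It is \emph{countably chromatic} on a set $X$ if $X$ is a countable union of independent sets. The axiom $\OCA$ says that every open graph on a separable metrizable space is countably chromatic or has an uncountable clique.

Every separable metrizable space is a continuous one-to-one image of a subspace of $2^\om$, and open graphs on such a subspace extend to open graphs on $2^\om$. So it is enough to verify $\OCA$ for restrictions of open graphs on $2^\om$ to subsets. Note that, in an open graph, the closure of an independent set is independent. We identify open and closed sets with their codes.

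We will use the following known results.

\begin{fact}[{\cite[Sections 3, 4 and 7]{BC}}]\label{known}\leavevmode
\begin{enumerate}[\upshape(1)]
\item If a gap is Hausdorff, then so is its left half.
\item Under $\OCA$ all towers are special.
\item If $\mathcal T$ is a Hausdorff tower, then $\id{\mathcal T}$ is Tukey equivalent to $[\om_1]^{<\om}$. In particular $\id{\mathcal T'}\le_T\id{\mathcal T}$ for every tower $\mathcal T'$.
\end{enumerate}
\end{fact}

\begin{fact}[Bell \cite{Bel}, Rothberger \cite{Rot}, Spasojevi\'c \cite{Spa}]\label{p}
The following are equivalent: $\mathfrak p>\om_1$; $\mathsf{MA}_{\om_1}(\sigma\text{-centered})$; $\mathfrak t>\om_1$; every tower is the left half of a gap.
\end{fact}

\section{Two-sided gaps}\label{two-sided}

The next proof refines the usual argument that gaps are special under $\OCA$.

\begin{thm}\label{OCA-two}
Under $\OCA$ every gap has a two-sided subgap.
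\end{thm}

\begin{proof}
Let $(L_\alpha,R_\alpha)_{\alpha<\om_1}$ be a gap with halves $\mathcal L$ and $\mathcal R$. Put
\[X=\{(a,b)\in\id{\mathcal L}\times\id{\mathcal R}\colon a\cap b=\emptyset\}.\]
Join $(a,b)$ with $(a',b')$ if both $a\cap b'$ and $a'\cap b$ are nonempty. This is an open graph on $X$.

Suppose that $X=\bigcup_{n<\om}X_n$ with all $X_n$ independent. There are $n$ and an uncountable $S\sub\om_1$ such that for each $\alpha\in S$ we have $(L_\alpha,R_\beta\setminus L_\alpha)\in X_n$ for uncountably many $\beta$. For $\alpha\in S$ let
\[C_\alpha=\bigcup\{b\colon (L_\alpha,b)\in X_n\}.\]
Then $R_\beta\sub^*C_\alpha$ for all $\beta$. Since $\om\setminus C_\alpha$ does not separate the gap, $L_\gamma\cap C_\alpha$ is infinite for all large $\gamma$. Shrinking $S$, we may assume that $L_\gamma\cap C_\alpha\ne\emptyset$ for all $\alpha<\gamma$ in $S$. The independence of $X_n$ now gives $L_\alpha\cap C_\gamma=\emptyset$ for all $\alpha<\gamma$ in $S$. The set $C=\bigcup_{\alpha\in S}L_\alpha$ is equal to $\bigcup_{\alpha\in S\cap\gamma}L_\alpha$ for some $\gamma\in S$. Hence $C$ is disjoint from $C_\gamma$, and so it separates the gap, a contradiction.

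By $\OCA$ there is a clique of distinct pairs $(a_\xi,b_\xi)$, $\xi<\om_1$. Choose a strictly increasing sequence $(\gamma_\xi)_{\xi<\om_1}$ with $a_\xi\sub^*L_{\gamma_\xi}$ and $b_\xi\sub^*R_{\gamma_\xi}$. Passing to an uncountable set of indices, we may fix $m$ such that $a_\xi\setminus m\sub L_{\gamma_\xi}$, $b_\xi\setminus m\sub R_{\gamma_\xi}$, and $a_\xi\cap m$ does not depend on $\xi$. For $\xi\neq\eta$ the nonempty set $a_\xi\cap b_\eta$ is then disjoint from $m$, so it is contained in $L_{\gamma_\xi}\cap R_{\gamma_\eta}$.
\end{proof}

Hirschorn's non-Hausdorff gap \cite{Hir} is two-sided, so some hypothesis is needed in the next statement. The proof uses the natural poset for adding a Hausdorff subgap. The point is that for two-sided gaps this poset is $\sigma$-centered.

\begin{prop}\label{centered}
If $\mathfrak p>\om_1$, then every two-sided gap is Hausdorff.
\end{prop}

\begin{proof}
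A condition is a pair $(F,n)\in[\om_1]^{<\om}\times\om$ such that $L_\alpha\setminus n\sub L_\beta$ and $R_\alpha\setminus n\sub R_\beta$ for all $\alpha<\beta$ in $F$. Let $(F',n')\le(F,n)$ if $F\sub F'$, $n\le n'$, and
\[ L_\alpha\cap R_\beta\nsubseteq n\quad\text{whenever }\alpha\in F'\setminus F,\ \beta\in F\text{ and }\alpha<\beta. \]
The \emph{type} of $(F,n)$ consists of $n$ and the list of the sets $L_\alpha\cap n$, $\alpha\in F$, in the order of their indices.

Consider two conditions $(\{\alpha_0<\dots<\alpha_k\},n)$ and $(\{\beta_0<\dots<\beta_k\},n)$ of the same type. Suppose that $\alpha_i<\beta_j$ and $\alpha_i\notin\{\beta_0,\dots,\beta_k\}$. For $l=\min(i,j)$ we have $\alpha_l\neq\beta_l$, so there is $x\in L_{\alpha_l}\cap R_{\beta_l}$. Since $L_{\alpha_l}\cap n=L_{\beta_l}\cap n$ is disjoint from $R_{\beta_l}$, we have $x\geq n$. Hence $x\in L_{\alpha_i}\cap R_{\beta_j}$. It follows that finitely many conditions of one type have a common extension: take the union of their first coordinates and a large enough integer. So the poset is $\sigma$-centered.

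For all $\eta<\om_1$ and $m<\om$, the conditions with $F\nsubseteq\eta$ and $n\ge m$ are dense. By Fact~\ref{p} some filter meets all these sets. Let $X$ be the union of the first coordinates of its members. Given $\beta\in X$ and $m<\om$, take $(F,n)$ in the filter with $\beta\in F$ and $n\ge m$. Then $\{\alpha\in X\cap\beta\colon L_\alpha\cap R_\beta\sub m\}\sub F$, and so (H) holds.
\end{proof}

Together with Facts~\ref{known} and~\ref{p} this gives the following.

\begin{cor}\label{positive}
Assume $\OCA$. If $\mathfrak p>\om_1$, then all gaps and all towers are Hausdorff. Moreover, $\mathfrak p>\om_1$ if and only if every tower is the left half of a Hausdorff gap.
\end{cor}

\section{Generic gaps and their symmetries}\label{symmetric}

From now on the ground model $V$ satisfies $\mathsf{GCH}$, $\diamondsuit^*$ and $\diamondsuit(\{\alpha<\om_2\colon\operatorname{cf}\alpha=\om_1\})$; for instance, $V=L$. Recall that $\diamondsuit^*$ provides countable sets $\mathcal D_\delta$, $\delta<\om_1$, such that for each $f\colon\om_1\to\om_1$ we have $f\res\delta\in\mathcal D_\delta$ for club many $\delta$. Fix a large regular $\theta$. By a \emph{submodel} we mean a countable elementary submodel of $H(\theta)$ which contains the forcing and the group action under discussion.

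Let $\TT$ be the set of all functions $s\colon\alpha\to\mathbb Z$ in $V$, where $\alpha<\om_1$, and write $|s|=\alpha$. Put $s\prec t$ if there is $\zeta<\min(|s|,|t|)$ with $s\res\zeta=t\res\zeta$ and $s(\zeta)<t(\zeta)$. This is a strict partial order of size $\om_1$. We embed it into $\mathcal P(\om)/\mathrm{Fin}$ by a forcing $\HH$ in the style of Hechler \cite{Hec}.

A condition in $\HH$ is a triple $p=(F_p,n_p,(A^s_p)_{s\in F_p})$, where $F_p\sub\TT$ is finite, $n_p<\om$ and $A_p^s\sub n_p$. We let $q\le p$ if
\begin{enumerate}[(a)]
\item $F_p\sub F_q$ and $n_p\le n_q$;
\item $A^s_q\cap n_p=A^s_p$ for $s\in F_p$;
\item $A_q^s\setminus n_p\sub A_q^t$ for all $s\prec t$ in $F_p$.
\end{enumerate}
If $n_p=n_q$ and $p$, $q$ agree on $F_p\cap F_q$, then they have an obvious common extension $p\cup q$. So $\HH$ is ccc by the $\Delta$-system lemma. It adds sets $A_s$, $s\in\TT$, and a condition $p$ forces $A_s\setminus n_p\sub A_t$ for all $s\prec t$ in $F_p$. By density, $A_t\setminus A_s$ is infinite whenever $s\prec t$.

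Let $\mathcal B$ be the set of all $b\colon\om_1\to\mathbb Z$ in $V$. For $b\in\mathcal B$ and $\alpha<\om_1$ put
\[ b_\alpha^{\pm}=(b\res\alpha)^\frown\langle b(\alpha)\pm1\rangle,\qquad L^b_\alpha=A_{b_\alpha^-},\qquad R^b_\alpha=\om\setminus A_{b^+_\alpha}.\]
For $\alpha<\beta$ we have $b^-_\alpha\prec b^-_\beta\prec b^+_\beta\prec b^+_\alpha$. Hence $\mathcal L^b=(L^b_\alpha)_{\alpha<\om_1}$ and $\mathcal R^b=(R^b_\alpha)_{\alpha<\om_1}$ are towers, and all the sets $L^b_\alpha\cap R^b_\beta$ are finite. Thus $\mathcal G^b=(L^b_\alpha,R^b_\alpha\setminus L^b_\alpha)_{\alpha<\om_1}$ is a pre-gap whose halves generate $\id{\mathcal L^b}$ and $\id{\mathcal R^b}$.

For $t\in\TT$ let $\sigma_t$ be the following permutation of $\TT$. If $s$ properly extends $t$, then $\sigma_t$ adds $1$ to the entry $s(|t|)$. Otherwise it fixes $s$. Let $\Gamma$ be the group generated by all the $\sigma_t$. It preserves $\prec$, so it acts on $\HH$ by automorphisms, and for the canonical names we have $g\dot A_s=\dot A_{gs}$.

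Suppose that $\Gamma$ acts on a set containing $x$. We say that $x$ is \emph{countably supported} if there is a countable $D\sub\TT$ such that every $g\in\Gamma$ fixing $D$ pointwise fixes $x$.

\begin{lem}\label{support}
If $x$ is countably supported, then its orbit is countable. If moreover $x$ belongs to a submodel $M$, then the orbit of $x$ is contained in $M$, and $\sigma_tx=x$ whenever $|t|=M\cap\om_1$.
\end{lem}

\begin{proof}
We may enlarge $D$ so that it is closed under initial segments and under changes of finitely many entries. Then $D$ is $\Gamma$-invariant, and $\sigma_t$ is the identity on $D$ for $t\notin D$. So $\Gamma$ induces only countably many permutations of $D$, while $gx$ depends only on $g\res D$. If $x\in M$, then its orbit is a countable element of $M$. Also, $D$ can be chosen in $M$, and then all its members have length below $M\cap\om_1$.
\end{proof}

Call a name \emph{small} if it is a countable set of pairs $(\tau,p)$ in which $\tau$ is again small. For a ccc forcing, every name for a hereditarily countable set is equivalent to a small one. By $\mathsf{CH}$, a forcing of size $\om_1$ has $\om_1$ small names. If all conditions are countably supported, then so are all small names.

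\begin{defi}
A \emph{symmetric iteration} is a finite support iteration $(\PP_\alpha,\dot\QQ_\alpha)$ of length at most $\om_2$, with $\PP_1=\HH$, such that for each $\alpha\geq1$:
\begin{enumerate}[(1)]
\item $\dot\QQ_\alpha$ is forced to be a ccc poset consisting of hereditarily countable sets;
\item $\Vdash_{\PP_\alpha} g\dot\QQ_\alpha=\dot\QQ_\alpha$ for all $g\in\Gamma$.
\end{enumerate}
Its conditions are finite partial functions $p$, where $p(0)\in\HH$ and, for $\alpha\ge1$, $p(\alpha)$ is a small $\PP_\alpha$-name forced to be in $\dot\QQ_\alpha$. The action of $\Gamma$ is defined recursively by $(gp)(\alpha)=g(p(\alpha))$.
\end{defi}

By induction, $\Gamma$ acts on each $\PP_\alpha$ by automorphisms, these actions extend one another, and all conditions are countably supported. Moreover, $|\PP_\alpha|=\om_1$ for $1\le\alpha<\om_2$.

We now turn to reflection. The two \emph{matrices of} $b\in\mathcal B$ are the families $(K_{\delta,n})_{\delta<\om_1,n<\om}$ given by
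\[ K_{\delta,n}=\{\alpha<\om_1\colon L^b_\alpha\cap R^b_\delta\sub n\}\quad\text{and by}\quad K_{\delta,n}=\{\alpha<\om_1\colon R^b_\alpha\cap L^b_\delta\sub n\}. \]
In both cases $\bigcup_nK_{\delta,n}=\om_1$ for every $\delta$.

\begin{defi}
A matrix \emph{reflects} if for every $S\sub\om_1$ there are club many $\delta$ such that
\[ \text{for all } n<\om,\text{ if } S\cap K_{\delta,n}\text{ is uncountable, then } S\cap K_{\delta,n}\cap\delta\neq\emptyset. \tag{R}\]
\end{defi}

Since symmetric iterations are ccc, such an iteration forces a matrix of $b$ to reflect if and only if it forces (R) for $\dot S$ and $\delta=M\cap\om_1$ whenever $M$ is a submodel containing $b$ and $\dot S$.

\begin{lem}\label{first}
$\HH$ forces that both matrices of each $b\in\mathcal B$ reflect.
\end{lem}

\begin{proof}
We treat the first matrix. For the second, exchange $L$ with $R$ and $+$ with $-$. Let $M$ be a submodel containing $b$ and $\dot S$, and let $\delta=M\cap\om_1$. Suppose that $p\Vdash\gamma\in\dot S\cap\dot K_{\delta,n}$. We may assume that $b^-_\gamma,b^+_\delta\in F_p$. By elementarity there are $q\in\HH\cap M$ and $\alpha<\delta$ such that
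\begin{itemize}
\item $n_q=n_p$, $F_p\cap M\sub F_q$, and $q$ agrees with $p$ on $F_p\cap M$;
\item $q\Vdash\alpha\in\dot S$;
\item $b_\alpha^-\in F_q$ and $A_q^{b^-_\alpha}=A_p^{b^-_\gamma}$.
\end{itemize}
As $F_q\sub M$, the condition $p\cup q$ extends both $p$ and $q$. It forces that $L^b_\alpha\cap n_p=L^b_\gamma\cap n_p$ and that $L^b_\alpha\setminus n_p$ is disjoint from $R^b_\delta$. So it forces $\alpha\in\dot S\cap\dot K_{\delta,n}\cap\delta$.
\end{proof}

The next theorem combines reflection with symmetry.

\begin{thm}\label{tukey}
Let $\PP$ be a symmetric iteration which forces that both matrices of each $b\in\mathcal B$ reflect. Then the following hold in the extension by $\PP$.
\begin{enumerate}[\upshape(1)]
\item Each $\mathcal G^b$ is a gap.
\item If $b\neq c$, $\mathcal T\in\{\mathcal L^b,\mathcal R^b\}$ and $\mathcal T'\in\{\mathcal L^c,\mathcal R^c\}$, then $\id{\mathcal T'}\nleq_T\id{\mathcal T}$.
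\end{enumerate}
\end{thm}

\begin{proof}
Let $M$ be a submodel containing $b$. Put $\delta=M\cap\om_1$ and $\sigma=\sigma_{b\res\delta}$. We will use the following properties of $\sigma$.
\begin{itemize}
\item It fixes all conditions and small names in $M$, by Lemma~\ref{support}.
\item It fixes $b^\pm_\alpha$ for $\alpha<\delta$. If $c\in\mathcal B\cap M$ and $c\ne b$, then $c\res\delta\neq b\res\delta$, so $\sigma$ fixes $c^\pm_\alpha$ for all $\alpha<\om_1$.
\item $\sigma^2(b^-_\delta)=b^+_\delta$. Hence $\sigma^{-2}\dot R^b_\delta$ is a name for $\om\setminus L^b_\delta$, and $\sigma^{2}\dot L^b_\delta$ is a name for $\om\setminus R^b_\delta$.
\end{itemize}

(1) Suppose that $p$ forces a small name $\dot C$ to separate $\mathcal G^b$. Choose $M$ containing $p$ and $\dot C$. Since $p$ forces that $\dot C\cap\dot R^b_\delta$ is finite, an application of $\sigma^{-2}$ shows that $p\Vdash\dot C\sub^*\dot L^b_\delta$. This contradicts $p\Vdash\dot L^b_{\delta+1}\sub^*\dot C$.

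(2) Assume that $\mathcal T=\mathcal L^b$. (In the other case use the second matrix and $\sigma^2$.) Write $\mathcal T'=(T'_\xi)_{\xi<\om_1}$, and suppose that in some extension there is a Tukey map $f\colon\id{\mathcal T'}\to\id{\mathcal L^b}$. There are an uncountable $I\sub\om_1$, a strictly increasing $\varphi\colon I\to\om_1$ and $k<\om$ such that $f(T'_\xi)\sub L^b_{\varphi(\xi)}\cup k$ for $\xi\in I$. Let $S$ be the range of $\varphi$. Put $B_{\varphi(\xi)}=T'_\xi$ for $\xi\in I$, and $B_\alpha=\emptyset$ for $\alpha\notin S$. Then
\begin{enumerate}[(i)]
\item $\bigcup_{\alpha\in Z}B_\alpha\notin\id{\mathcal T'}$ for every uncountable $Z\sub S$;
\item if $Z\sub\om_1$ and $\bigcup_{\alpha\in Z}L^b_\alpha\in\id{\mathcal L^b}$, then $\bigcup_{\alpha\in Z}B_\alpha\in\id{\mathcal T'}$.
\end{enumerate}
Fix a condition $p$ and a sequence of small names $(\dot B_\alpha)_{\alpha<\om_1}$ such that $p$ forces all this. Choose $M$ containing $p$, $b$, $c$ and this sequence.

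Work in an extension by a generic filter containing $p$. Condition (R) holds at $\delta$ for each of the sets $S_j=\{\alpha\colon j\in B_\alpha\}$, $j<\om$. Pick $n$ such that $S\cap K_{\delta,n}$ is uncountable. Let $Z$ be obtained from $S\cap K_{\delta,n}$ by removing those of the sets $S_j\cap K_{\delta,n}$ which are countable. If $\gamma\in Z$ and $j\in B_\gamma$, then $S_j\cap K_{\delta,n}$ is uncountable, so by (R) we have $j\in B_\alpha$ for some $\alpha\in K_{\delta,n}\cap\delta$. As $Z$ is uncountable, (i) shows that
\[ p\Vdash\exists n\ \ \bigcup\{\dot B_\alpha\colon\alpha<\delta,\ \dot L^b_\alpha\cap\dot R^b_\delta\sub n\}\notin\id{\dot{\mathcal T}'}. \]
Apply $\sigma^{-2}$. It fixes $p$ and every name in this formula except $\dot R^b_\delta$. Therefore
\[ p\Vdash\exists n\ \ \bigcup\{\dot B_\alpha\colon\alpha<\delta,\ \dot L^b_\alpha\sub\dot L^b_\delta\cup n\}\notin\id{\dot{\mathcal T}'}, \]
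which contradicts (ii).
\end{proof}

\section{Preservation of reflection}\label{preservation}

Throughout this section $(K_{\delta,n})$ is one of the matrices of some $b\in\mathcal B$. We begin with the two easier preservation results.

\begin{lem}\label{linked}
If the matrix reflects, then it still reflects after any $\sigma$-linked forcing.
\end{lem}

\begin{proof}
Let $\QQ=\bigcup_k\QQ_k$ with each $\QQ_k$ linked. Given a name $\dot S$, let $S_k$ be the set of $\gamma$ such that some member of $\QQ_k$ forces $\gamma\in\dot S$. For club many $\delta$ condition (R) holds for all $S_k$. Take such a $\delta$, and let $q$ force that $\dot S\cap K_{\delta,n}$ is uncountable. There is $k$ such that for uncountably many $\gamma\in K_{\delta,n}$ some $q_\gamma\in\QQ_k$ below $q$ forces $\gamma\in\dot S$. By (R) there are $\alpha\in K_{\delta,n}\cap\delta$ and $r\in\QQ_k$ forcing $\alpha\in\dot S$. Then $r$ is compatible with each $q_\gamma$, and hence with $q$.
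\end{proof}

\begin{lem}\label{limit}
Let $\PP_\lambda$ be a symmetric iteration of limit length. If $\PP_\beta$ forces that the matrix reflects whenever $1\le\beta<\lambda$, then so does $\PP_\lambda$.
\end{lem}

\begin{proof}
Let $M$ be a submodel containing $b$ and a $\PP_\lambda$-name $\dot S$, and let $\delta=M\cap\om_1$. Suppose that $p$ forces $\dot S\cap\dot K_{\delta,n}$ to be uncountable. Choose a nonzero $\beta\in M\cap\lambda$ such that $\dom p\cap\sup(M\cap\lambda)\sub\beta$, and a $\PP_\beta$-generic filter $G$ containing $p\res\beta$. The set
\[S'=\{\gamma\colon\exists r\in\PP_\lambda\ (r\res\beta\in G\text{ and }r\Vdash\gamma\in\dot S)\}\]
belongs to $M[G]$. It contains the interpretation of $\dot S$ by any generic filter extending $G$, so $S'\cap K_{\delta,n}$ is uncountable. By assumption there is $\alpha\in S'\cap K_{\delta,n}\cap\delta$. A witness $r$ for $\alpha\in S'$ can be found in $M[G]\cap V=M$.

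Take $p'\in G$ below $p\res\beta$ and $r\res\beta$ which forces $\alpha\in\dot K_{\delta,n}$. The domains of $p$ and $r$ are disjoint on $[\beta,\lambda)$. Hence $p'\cup p\res[\beta,\lambda)\cup r\res[\beta,\lambda)$ is a condition below $p$, and it forces $\alpha\in\dot S\cap\dot K_{\delta,n}\cap\delta$.
\end{proof}

The usual poset for adding a clique is not $\Gamma$-invariant. To make it so, we add cliques to all the images of the given graph simultaneously.

\begin{thm}\label{clique}
Let $\PP$ be a symmetric iteration of length less than $\om_2$. Let $\dot E$ be a small name for an open graph on $2^\om$, and let $\dot X$ be a name for a subset of $2^\om$ on which $\dot E$ is forced not to be countably chromatic. Then there is a name $\dot\QQ$ such that
\begin{enumerate}[\upshape(1)]
\item $\PP*\dot\QQ$ is a symmetric iteration;
\item $\dot\QQ$ adds an uncountable $\dot E$-clique contained in $\dot X$;
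\item every matrix which reflects after forcing with $\PP$ reflects after forcing with $\PP*\dot\QQ$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix an enumeration $(\tau_\zeta)_{\zeta<\om_1}$ of all small $\PP$-names. By recursion on $\xi<\om_1$ choose submodels $M_\xi$ and small names $\dot y_\xi$ as follows. The model $M_\xi$ contains $\xi$, $\dot E$, the enumeration, the $\diamondsuit^*$-sequence, and $M_\eta$ and $\dot y_\eta$ for all $\eta<\xi$. The name $\dot y_\xi$ is forced to be an element of $\dot X$ which lies in no closed $\dot E$-independent set having a small name in $M_\xi$. Such a name exists because $M_\xi$ is countable.

Let $G$ be $\PP$-generic. In $V[G]$ put
\[ N_\xi=M_\xi[G],\qquad Y_\xi=\{((g\dot E)^G,(g\dot y_\xi)^G)\colon g\in\Gamma\}. \]
The $N_\xi$ form an increasing sequence of countable elementary submodels of $H(\theta)^{V[G]}$. They have the following properties.
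\begin{enumerate}[(A)]
\item Each $Y_\eta$ is countable and is contained in $N_\xi$ for $\xi>\eta$. Each graph $(g\dot E)^G$ belongs to $N_0$.
\item If $(E,y)\in Y_\xi$, then $y$ lies in no closed $E$-independent set belonging to $N_\xi$.
\item For every sequence $(x_\eta)_{\eta<\om_1}$ of hereditarily countable sets there are club many $\delta$ with $(x_\eta)_{\eta<\delta}\in N_\delta$.
\end{enumerate}
Property (A) follows from Lemma~\ref{support}. For (B), let $g\in\Gamma$ and let $\tau\in M_\xi$ be a small name. By the same lemma $g^{-1}\tau\in M_\xi$. So it is forced that if $g^{-1}\tau$ is closed and $\dot E$-independent, then it omits $\dot y_\xi$; now apply $g$. For (C), there is $f\in V$ such that $x_\eta=\tau_{f(\eta)}^G$ for all $\eta$, and $f\res\delta\in\mathcal D_\delta\sub M_\delta$ for club many $\delta$.

An \emph{item} is a quadruple $(\xi,m,E,y)$ with $\xi<\om_1$, $m<\om$ and $(E,y)\in Y_\xi$. We call $\xi$ its \emph{index}, $(m,E)$ its \emph{label}, and $y$ its \emph{point}. There are countably many labels, and countably many items with a given index. A condition in $\QQ$ is a finite set of items such that
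\begin{itemize}
\item distinct items have distinct indices;
\item the points of distinct items with the same label $(m,E)$ are $E$-adjacent.
\end{itemize}
The order is reverse inclusion. Finite sets of items will always be listed in increasing order of indices.

The canonical name for $Y_\xi$ is fixed by $\Gamma$, and $\QQ$ is defined from the sequence $(Y_\xi)_{\xi<\om_1}$. Hence $\Vdash g\dot\QQ=\dot\QQ$ for all $g\in\Gamma$. For (1) it remains to check the ccc. The rest of the proof takes place in $V[G]$. The first claim is a version of the main step in Todor\v{c}evi\'c's argument.

\begin{claim}\label{key}
Let $\delta\le\xi_0<\dots<\xi_{k-1}$ and $(E_i,y_i)\in Y_{\xi_i}$ for $i<k$. Suppose that the closure of $W\sub(2^\om)^k$ belongs to $N_\delta$ and contains $\bar y=(y_i)_{i<k}$. Then every neighborhood of $\bar y$ contains some $\bar w\in W$ such that $w_i\mathrel{E_i}y_i$ for all $i<k$.
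\end{claim}

Since the graphs are open, it is enough to find such a $\bar w$ in the intersection of $\overline W$ with a clopen neighborhood of $\bar y$. So we show, by induction on $k$, that every closed $H\in N_\delta$ containing $\bar y$ contains such a $\bar w$. The case $k=0$ is trivial.

Let $k>0$. By (A), the closed set
\[H'=\{x\colon(y_0,\dots,y_{k-2},x)\in H\}\]
belongs to $N_{\xi_{k-1}}$. The points of $H'$ with no $E_{k-1}$-neighbor in $H'$ form a closed independent set in $N_{\xi_{k-1}}$. By (B), $y_{k-1}$ has a neighbor in $H'$. Choose a clopen set $U$ which meets $H'$ and consists of neighbors of $y_{k-1}$. The set
\[H''=\{\bar x\in(2^\om)^{k-1}\colon\exists x\in U\ (\bar x,x)\in H\}\]
is compact, belongs to $N_\delta$, and contains $(y_0,\dots,y_{k-2})$. Apply the inductive hypothesis to $H''$, and complete the resulting tuple by a point of $U$.
\qed

\begin{claim}
$\QQ$ is ccc.
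\end{claim}

Let $q_\nu$, $\nu<\om_1$, be distinct conditions. We may assume that they form a $\Delta$-system with root $r$, and that the sets $q_\nu\setminus r$ have the same size $k>0$, the same list of labels, and pairwise disjoint sets of indices. We may also assume that their tuples of points $\bar y^\nu$ lie in a single clopen box $\prod_{i<k}O_i$, such that $O_i\times O_j\sub E$ whenever $i\neq j$ are positions with the same label $(m,E)$.

By (C), the closure of $\{\bar y^\nu\colon\nu<\om_1\}$ belongs to some $N_\delta$. Choose $\nu$ such that all indices in $q_\nu\setminus r$ are at least $\delta$. Claim~\ref{key} gives $\mu$ such that $\bar y^\mu$ and $\bar y^\nu$ are adjacent in every coordinate, in the graph belonging to that coordinate. Then $\mu\ne\nu$, and $q_\mu\cup q_\nu$ is a condition.
\qed\medskip

To prove (2), let $q\in\QQ$ and pick an integer $m$ which occurs in no label of $q$. For all large $\xi$ the set $q\cup\{(\xi,m,\dot E^G,\dot y_\xi^G)\}$ is a condition. By the ccc, some extension of $q$ forces that uncountably many of these conditions are in the generic filter. The corresponding points $\dot y_\xi^G$ form an uncountable clique in $\dot X^G$.

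It remains to prove (3). Suppose that the matrix $(K_{\delta,n})$ of $b$ reflects in $V[G]$, and let $\dot S$ be a $\QQ$-name for a subset of $\om_1$. For each $\gamma<\om_1$ choose an antichain $\mathcal A_\gamma$ which is maximal among the conditions forcing $\gamma\in\dot S$.

A \emph{pattern} is a quadruple $\pi=(r,\eta,\bar\ell,O)$, where $\eta<\om_1$, $r$ is a condition with indices below $\eta$, $\bar\ell$ is a list of labels of some length $k$, and $O\sub(2^\om)^k$ is a clopen box. We call $\eta$ the \emph{height} of $\pi$. There are countably many patterns of each height. A condition $a$ \emph{fits} $\pi$ if $r\sub a$ and the items of $a\setminus r$ have indices at least $\eta$, list of labels $\bar\ell$, and tuple of points in $O$. Put
\[S_\pi=\{\gamma\colon\text{some }a\in\mathcal A_\gamma\text{ fits }\pi\}.\]
There is a club $C$ of limit ordinals $\delta$ such that
\begin{enumerate}[(i)]
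\item for $\gamma<\delta$, all indices occurring in $\mathcal A_\gamma$ are below $\delta$;
\item $(\mathcal A_\gamma)_{\gamma<\delta}\in N_\delta$, and $K_{\delta,n}\cap\delta\in N_\delta$ for all $n$;
\item (R) holds at $\delta$ for $S_\pi$ whenever $\pi$ has height below $\delta$.
\end{enumerate}
Here (iii) is obtained by diagonal intersection. Property (ii) follows from (C), because $K_{\delta,n}\cap\delta$ is definable from $b\res\delta$ and the family $(A_s)_{s\in\TT}\in N_0$.

\begin{claim}
For each $\delta\in C$ it is forced that \textup{(R)} holds for $\dot S$ at $\delta$.
\end{claim}

Let $q$ force that $\dot S\cap K_{\delta,n}$ is uncountable. We must find an extension of $q$ which puts some element of $K_{\delta,n}\cap\delta$ into $\dot S$. For uncountably many $\gamma\in K_{\delta,n}$ some $a\in\mathcal A_\gamma$ is compatible with $q$. Choose such $\gamma$ and $a$ so that $\gamma$ belongs to no countable set of the form $S_\pi\cap K_{\delta,n}$ with $\pi$ of height below $\delta$. Extending $q$, we may assume that $a\sub q$.

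Let $r$ consist of the items of $a$ with index below $\delta$. Let $z_0,\dots,z_{k-1}$ be the remaining items of $a$, with labels $\bar\ell$ and points $\bar y$. Choose $\eta<\delta$ larger than all those indices in $q$ which are below $\delta$. Let $W$ be the set of the tuples of points of $a'\setminus r$, where $a'$ ranges over the members of $\bigcup\{\mathcal A_\alpha\colon\alpha\in K_{\delta,n}\cap\delta\}$ which fit $(r,\eta,\bar\ell,(2^\om)^k)$. By (A) and (ii) we have $W\in N_\delta$.

Let $O$ be any clopen box containing $\bar y$, and let $\pi=(r,\eta,\bar\ell,O)$. Then $\gamma\in S_\pi\cap K_{\delta,n}$, so this set is uncountable by the choice of $\gamma$. By (iii) it meets $\delta$, which means that $W\cap O\ne\emptyset$. Thus $\bar y\in\overline W$.

Now choose a neighborhood $\prod_{i<k}O_i$ of $\bar y$ so small that, for each $i<k$, every element of $O_i$ is adjacent to the points of all the items of $q\setminus\{z_i\}$ with label $\ell_i$. By Claim~\ref{key} there is $\bar w\in W$ in this neighborhood with $w_i$ adjacent to $y_i$ for all $i<k$. Let $\alpha\in K_{\delta,n}\cap\delta$ and $a'\in\mathcal A_\alpha$ witness that $\bar w\in W$. By (i), the indices in $a'\setminus r$ lie in $[\eta,\delta)$, so they do not occur in $q$. Moreover, each $w_i$ is adjacent to the points of all the items of $q$ with label $\ell_i$. Since $r\sub q$, it follows that $q\cup a'$ is a condition. It forces $\alpha\in\dot S$, which proves the claim and the theorem.
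\end{proof}

\section{The model}\label{model}

We use $\mathsf{GCH}$ and the diamond on $\om_2$ in the following standard form. There is a sequence $(D_\alpha)_{\alpha<\om_2}$ such that for all $D\sub H(\om_2)$ and $x\in H(\theta)$ some $N\prec H(\theta)$ of size $\om_1$ satisfies:
\begin{itemize}
\item $x\in N$, and $N$ is closed under $\om$-sequences;
\item $\alpha=N\cap\om_2$ is an ordinal, and $D\cap N=D_\alpha$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main}]
Define a symmetric iteration $\PP=\PP_{\om_2}$ as follows. Suppose that $\alpha$ is a limit ordinal and $D_\alpha=\{\dot E\}\times\dot X$, where $\dot E$ and $\dot X$ are $\PP_\alpha$-names satisfying the assumptions of Theorem~\ref{clique}. Then let $\dot\QQ_\alpha$ be given by that theorem. At all other stages $\alpha\geq1$ let $\dot\QQ_\alpha$ name the amoeba forcing for measure (see \cite{BJ}). This poset is $\sigma$-linked. It is defined without parameters, so its name is forced to be equal to each of its images under $\Gamma$.

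The forcing $\PP$ is ccc and has size $\om_2$, so it forces $2^{\om_1}\le\om_2$. Amoeba reals are added cofinally often, so it forces $\add(\mathcal N)\geq\om_2$. This gives the equalities in (1).

The verification of $\OCA$ is the usual one. Let $\dot E$ be a small $\PP$-name for an open graph on $2^\om$, and let $\dot X$ be a name for a subset of $2^\om$. By mixing with the complete graph on $2^\om$, we may assume that every condition forces $\dot E$ not to be countably chromatic on $\dot X$. We may also assume that $\dot X$ consists of all pairs $(\tau,p)$ such that $\tau$ is a small name for an element of $2^\om$ and $p\Vdash\tau\in\dot X$.

Take $N$ and $\alpha$ as above for $D=\{\dot E\}\times\dot X$, with the iteration, $\dot E$ and $\dot X$ in $N$. Then $\PP\cap N=\PP_\alpha$, and the small $\PP$-names in $N$ are exactly the small $\PP_\alpha$-names. So $\dot E$ and $\dot X\cap N$ are $\PP_\alpha$-names, and $D_\alpha=\{\dot E\}\times(\dot X\cap N)$.

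Suppose that some $p\in\PP_\alpha$ forces $\dot X\cap N$ to be covered by a sequence $(\dot H_n)_{n<\om}$ of closed $\dot E$-independent sets. This sequence has a small name, which belongs to $N$. The sets $\dot H_n$ remain independent in the extension by $\PP$. By elementarity there is $(\tau,q)\in\dot X\cap N$ such that $q\le p$ and $q\Vdash_\PP\tau\notin\bigcup_n\dot H_n$. By absoluteness $q$ forces the same in $\PP_\alpha$, a contradiction. Hence Theorem~\ref{clique} was applied at stage $\alpha$, and $\dot\QQ_\alpha$ adds an uncountable clique in $\dot X$. This proves (1).

By induction, using Lemmas~\ref{first}, \ref{linked} and~\ref{limit} and Theorem~\ref{clique}, each $\PP_\alpha$ with $1\le\alpha\le\om_2$ forces that both matrices of every $b\in\mathcal B$ reflect. Since $|\mathcal B|=\om_2$, Theorem~\ref{tukey} shows that the family $\{\mathcal G^b\colon b\in\mathcal B\}$ witnesses (2).

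By Fact~\ref{known}(3), no half of a gap $\mathcal G^b$ is a Hausdorff tower. By Fact~\ref{known}(1), neither $\mathcal G^b$ nor the gap obtained by exchanging its halves is Hausdorff. Finally, all towers and gaps are special, by Fact~\ref{known}(2) and Theorem~\ref{OCA-two}.
\end{proof}

\section{Questions}

Under $\mathsf{PID}$ the Hausdorff property of all towers is equivalent to $\mathfrak b>\om_1$. Under $\OCA$ we have shown that $\mathfrak p>\om_1$ is sufficient and that $\add(\mathcal N)>\om_1$ is not, but we do not have an exact counterpart of that equivalence.

\begin{prob}
Is there a natural cardinal invariant $\mathfrak x$ such that, under $\OCA$, all towers are Hausdorff if and only if $\mathfrak x>\om_1$?
\end{prob}

In our model the same objects serve as counterexamples for towers and for gaps. We do not know whether the two statements can be separated.

\begin{prob}
Assume $\OCA$. Are all gaps Hausdorff if and only if all towers are Hausdorff?
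\end{prob}

\end{document}
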